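\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\inte}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Strong and barycentric isoperimetric inequalities via transport]{Strong and barycentric isoperimetric inequalities in capillarity problems and in arbitrary convex cones via optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

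\begin{abstract}
We prove the quantitative isoperimetric inequality in strong form, with the sharp exponent, in every convex cone and for every anisotropic surface tension. This removes the regularity assumption on the cone from a theorem of Carazzato, Pascale and Pozzetta. In the whole space it gives the exponent conjectured by Neumayer for the strong Wulff inequality.

For the capillarity functional in a half-space we determine the best constants in the strong and barycentric inequalities up to dimensional factors, jointly in the contact angle and in the diameter $d$ of the competitor. In both settings the barycentric constant grows like $d^{(n-1)/n}$.

The proofs rest on a quadratic boundary estimate for the Brenier map and use no regularity theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quantitative isoperimetric inequalities bound the distance of a set from the minimizers by its excess of perimeter. For $E\subset\R^n$ with $|E|=|B_1|$, the estimate
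\[
\inf_{y}|E\Delta B_1(y)|^2\le C(n)\,[P(E)-P(B_1)]
\]
is due to \cite{FuMP}. It was extended to all anisotropic perimeters by optimal transport in \cite{FiMP}, and reproved by a selection principle in \cite{CL}. We are concerned with two refinements.

In the \emph{strong form} of Fusco and Julin \cite{FJ}, the deficit controls $\inf_y\int_{\partial^*E}|\nu_E-\frac{x-y}{|x-y|}|^2$. Neumayer \cite{Neu} introduced an anisotropic version $\beta$ of this oscillation index. For a general surface tension she bounded $\beta^{4n/(n+1)}$ by the deficit, and she conjectured that the right exponent is $2$. She proved this for elliptic $C^2$ tensions and for planar crystalline ones, and DeMason \cite{DeM} treated crystalline tensions in all dimensions. These proofs use selection principles. For the Euclidean perimeter, Hensel and Laux \cite{HL} recently gave a calibration proof that avoids regularity theory, and a computable version of their local estimate is obtained in \cite{GMR}.

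In the \emph{barycentric form} \cite{BCH,GP}, the ball is centered at the barycenter of $E$. The constant must then depend on a bound $d$ for the diameter. An example of Gambicchia and Pratelli \cite[Remark 2.5]{GP} shows that it grows at least like $d^{(n-1)/n}$, while their proof yields a larger power.

Carazzato, Pascale and Pozzetta \cite{CPP} obtained both refinements for capillarity problems and for piecewise $C^2$ convex cones, building on the Fraenkel-type inequalities of \cite{PP,KS,FI}. Their argument does not show how the constants depend on the contact angle or on $d$, and it needs the regularity of the cone in order to apply an $\eps$-regularity theorem. We improve both of their main theorems.

\medskip
Let $H:=\{x_n\ge0\}$ and $\lambda\in(-1,1)$. For $E\subset H$ put
\[
P_\lambda(E):=P(E,\{x_n>0\})-\lambda\Hn(\partial^*E\cap\partial H).
\]
At fixed volume, $P_\lambda$ is minimized by horizontal translates of dilations of $B^\lambda:=B_1(-\lambda e_n)\cap H$. For $y\in\partial H$ define
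\begin{align*}
\mu_\lambda^2(E,y)&:=\int_{\partial^*E\cap\{x_n>0\}}\Big|\nu_E-\frac{x-y+\lambda e_n}{|x-y+\lambda e_n|}\Big|^2d\Hn,\\
\mathcal A_\lambda(E,y)&:=\frac{|E\Delta(B^\lambda+y)|^2}{|B^\lambda|}+\mu_\lambda^2(E,y).
\end{align*}
We write $\diam_HE$ for the diameter of the projection of $E$ on $\partial H$, and $\bary_HE$ for the projection of its barycenter.

\begin{theorem}[Capillarity problems, with constants of optimal order]\label{thm:cap}
Let $n\ge2$. There is $C=C(n)$ such that, for every $\lambda\in(-1,1)$ and every set of finite perimeter $E\subset H$ with $|E|=|B^\lambda|$,
\begin{equation}\label{eq:cap1}
\inf_{y\in\partial H}\mathcal A_\lambda(E,y)\le\frac{C}{1-\lambda}\,(1+\lambda)^{-\frac{n+1}2}\,[P_\lambda(E)-P_\lambda(B^\lambda)].
\end{equation}
If $\diam_HE\le d$, then
\begin{equation}\label{eq:cap2}
\mathcal A_\lambda(E,\bary_HE)\le\frac{C}{1-\lambda}\Big((1+\lambda)^{-\frac{n+1}2}+d^{\frac{n-1}n}\Big)[P_\lambda(E)-P_\lambda(B^\lambda)].
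\end{equation}
Conversely, there is $c(n)>0$ such that, for every $\lambda\in(-1,1)$ and $d\ge12$, both inequalities fail with $c(n)$ in place of $C$, even if $\mathcal A_\lambda$ is replaced by $\mu_\lambda^2$.
\end{theorem}

In \cite[Theorem 1.1]{CPP} these inequalities are proved with unspecified constants $C(n,\lambda)$ and $C(n,\lambda,d)$.

\medskip
Now let $\C\subset\R^n$ be any closed convex cone with vertex $0$ and non-empty interior, possibly $\R^n$ itself. Let $L:=\C\cap(-\C)$ be the largest subspace it contains, and let $\pi$ be the orthogonal projection on $L$. Let $W$ be a convex body with $0\in\inte W$, with support function $h_W$ and gauge $g(x):=\inf\{t>0:x\in tW\}$. Put $K:=W\cap\C$. For $E\subset\C$ let
\[
\Gamma_E:=\partial^*E\cap\inte\C,\qquad P_W(E,\C):=\int_{\Gamma_E}h_W(\nu_E)\,d\Hn.
\]
The set $K$ minimizes $P_W(\cdot,\C)$ at its own volume \cite{LP,CRS}; see \cite{DPV} for the equality cases. For $|E|=|K|$ define the deficit and the two asymmetries by
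\begin{gather*}
D(E):=\frac{P_W(E,\C)}{n|K|}-1,\qquad \alpha(E,y):=\frac{|E\Delta(K+y)|}{|K|},\\
\mu^2(E,y):=\frac1{|K|}\int_{\Gamma_E}\Big(h_W(\nu_E)-\frac{(x-y)\cdot\nu_E}{g(x-y)}\Big)d\Hn.
\end{gather*}
The last integrand is the one of \cite{Neu}. For $W=\overline B_1$ it equals $\frac12|\nu_E-\frac{x-y}{|x-y|}|^2$. Finally, let $\dist_K$ be the distance induced by the norm with unit ball $K-K$, and set
\begin{equation}\label{eq:gamma}
\gamma:=\min\Big\{1,\ \inf_{a\notin L}\frac{|(\C\Delta(\C-a))\cap\frac12W|}{|K|\min\{1,\dist_K(a,L)\}}\Big\}.
\end{equation}
This number measures how much the cone changes under translations. It is always positive (Lemma \ref{lem:gamma}), and it equals $1$ if $\C=\R^n$.

\begin{theorem}[Arbitrary convex cones and anisotropies]\label{thm:cone}
Let $n\ge2$ and $B_1\subset W\subset\overline B_R$. There is $C=C(n,R)$ such that the following holds for every $\C$ as above and every set of finite perimeter $E\subset\C$ with $|E|=|K|$.
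\begin{enumerate}
\item[(i)] For every $y\in L$,
\[
\tfrac1{32}\big(D(E)+\alpha(E,y)^2\big)\le\mu^2(E,y)\le C\big(D(E)+\alpha(E,y)^2\big).
\]
\item[(ii)] $\inf_{y\in L}\big(\alpha(E,y)^2+\mu^2(E,y)\big)\le C\gamma^{-2}D(E)$.
\item[(iii)] If $\diam\pi(E)\le d$ and $b:=\frac1{|K|}\big(\int_E\pi x\,dx-\int_K\pi x\,dx\big)$, then
\[
\alpha(E,b)^2+\mu^2(E,b)\le C\big(\gamma^{-2}+d^{\frac{n-1}n}\big)D(E).
\]
\end{enumerate}
The power of $d$ in (iii) is optimal whenever $L\ne\{0\}$.
\end{theorem}

For $W=\overline B_1$ we have $\int_K\pi x\,dx=0$, and (ii) and (iii) give \cite[Theorem 1.2]{CPP} with no regularity assumption on the cone. Taking also $\C=\R^n$, we find that the lower bound of \cite{GP} has the right order.

The constant in (i) does not depend on the cone. So the best constants in the strong inequality and in the Fraenkel inequality (the latter increased by $1$) are comparable, uniformly over all convex cones. We do not claim that the power of $\gamma$ is optimal.

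\begin{corollary}[Strong Wulff inequality]\label{cor:wulff}
Let $\C=\R^n$, and let $W$ be any convex body with $0\in\inte W$ and $-W\subset\sigma W$. Then every set of finite perimeter with $|E|=|W|$ satisfies
\[
\inf_{y\in\R^n}\big(\alpha(E,y)^2+\mu^2(E,y)\big)\le C(n,\sigma)D(E).
\]
\end{corollary}

Since $\beta^2=\frac1n\inf_y\mu^2(E,y)$, this is the exponent conjectured in \cite{Neu}, for every surface tension. For norms $\sigma=1$, and the constant depends on $n$ only. For tensions that are not even our constant also depends on $\sigma$, unlike the constant in the non-sharp estimate of \cite{Neu}.

\subsection{Strategy of the proof and technical comments}

As in \cite{FI,KS}, both energies dominate the anisotropic perimeter whose Wulff shape is the minimizer $K$. We follow Figalli, Maggi and Pratelli \cite{FiMP} and consider the Brenier map $T$ from $E$ to $K$. If the deficit is $\delta$, then both
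\[
\int_{\partial^*E}\big(h_K(\nu_E)-T\cdot\nu_E\big)\qquad\text{and}\qquad\int_E\min\{|DT-I|,|DT-I|^2\}
\]
are of order $\delta$. In \cite{FiMP} the second bound is weakened to an $L^1$ bound of order $\sqrt\delta$, and a trace inequality is applied on a suitable subset of $E$. We keep the quadratic information. A truncated trace inequality, valid on $E$ itself, gives
\[
\int_{\partial^*E}\min\{1,|x-a-T(x)|^2\}\,d\Hn\le C\delta\qquad\text{for some }a\in\R^n.
\]
For the ball, the first bound says that $\nu_E$ is close to $T$ and the last one says that $T$ is close to $x-a$. Both hold in $L^2(\partial^*E)$, so the strong form follows. For a general $W$ we conclude with a radial vector field, in the spirit of the calibrations of \cite{HL}.

The splitting argument behind the trace inequality comes from \cite[Section 3]{FiMP}. Combining the cost $\min\{t,t^2\}$ with a Cheeger-type inequality is familiar from the study of log-concave measures \cite{BH,Cor}.

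It remains to show that $a$ is close to an admissible center. In cones we compare $\C$ with its translates, as in \cite{FI}. In the half-space we bound the wetted area from below by using the isoperimetric inequality for a second contact angle. This is what produces the optimal dependence on $\lambda$.

\medskip
\noindent\textbf{Organization.} Section \ref{sec:core} contains the boundary estimate. Theorem \ref{thm:cap} is proved in Section \ref{sec:cap}, and Theorem \ref{thm:cone} and Corollary \ref{cor:wulff} in Section \ref{sec:cone}. The classical results we use are stated in Appendix \ref{app}.

\section{A quadratic boundary estimate for the transport map}\label{sec:core}

\noindent\textbf{List of symbols.}
\begin{itemize}
\item $p:=\frac{n-1}n$, \ $s\wedge t:=\min\{s,t\}$, \ $\Theta(t):=t\wedge t^2$.
\item $\nu=\nu_E$ is the outer normal. Boundary integrals are taken with respect to $\Hn$.
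\item For a convex body $K$ (compact, with non-empty interior), $P_K(E):=\int_{\partial^*E}h_K(\nu)$ and $w_K(\nu):=h_K(\nu)+h_K(-\nu)$. The norm with unit ball $K-K$ is $\|\cdot\|_K$.
\item $K$ is \emph{normalized} if $B_1\subset K\subset\overline B_n$. In that case $1\le h_K\le n$ on the unit sphere.
\item $|A|$ is the operator norm of a matrix $A$.
\item In Sections \ref{sec:core} and \ref{sec:cap}, $C$ and $c$ are positive constants depending only on $n$.
\end{itemize}

In the next three statements $K$ is a convex body, $\delta>0$, and $E$ is a set of finite perimeter with
\begin{equation}\label{eq:hyp}
|E|=|K|,\qquad P_K(E)<n|K|(1+\delta).
\end{equation}
The strict inequality allows us to work with smooth maps only.

\subsection{The regularized Brenier map}

\begin{lemma}\label{lem:T}
There is a smooth map $T:\R^n\to K$ with bounded differential such that
\[
\frac14\int_E\Theta(|DT-I|)+\int_{\partial^*E}\big(h_K(\nu)-T\cdot\nu\big)\le n\delta|K|.
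\]
\end{lemma}

\begin{proof}
Let $\varphi$ be given by Theorem \ref{thm:brenier}, and let $T_\eps$ be a standard mollification of $\nabla\varphi$. Then $T_\eps$ takes values in $K$, and $DT_\eps$ is bounded, symmetric and nonnegative. By differentiation of the measure $D^2\varphi$, we have $DT_\eps\to\nabla^2\varphi$ almost everywhere.

On nonnegative symmetric matrices consider the continuous function
\[
\Psi(A):=4(\tr A-n)-\Theta(|A-I|).
\]
Since $|A-I|\le\tr A+1$, we have $\Psi\ge-4n-1$. For $t>-1$ we have $t-\log(1+t)=\int_0^t\frac s{1+s}\,ds\ge\frac14\Theta(|t|)$. So if $A$ has eigenvalues $\lambda_i$ and $\det A=1$, then
\[
\tr A-n=\sum_i(\lambda_i-1-\log\lambda_i)\ge\tfrac14\Theta(|A-I|),
\]
that is, $\Psi(A)\ge0$. Fatou's lemma gives $\liminf_{\eps\to0}\int_E\Psi(DT_\eps)\ge0$. By the divergence theorem,
\[
\frac14\int_E\Theta(|DT_\eps-I|)+\int_{\partial^*E}\big(h_K(\nu)-T_\eps\cdot\nu\big)=P_K(E)-n|K|-\frac14\int_E\Psi(DT_\eps).
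\]
By \eqref{eq:hyp}, we can take $T=T_\eps$ with $\eps$ small.
\end{proof}

\subsection{A truncated trace inequality}

Let $\mathfrak m$ be the finite measure $\mathfrak m(A):=|A\cap E|+\Hn(A\cap\partial^*E)$.

\begin{lemma}\label{lem:trace}
Let $K$ be normalized. Let $f\in C^\infty(\R^n)$ have bounded gradient, and suppose that $E\cap\{f>0\}$ and $E\cap\{f<0\}$ have measure at most $|E|/2$. Then
\[
\int 1\wedge f^2\,d\mathfrak m\le C\delta+C\int_E\Theta(|\nabla f|).
\]
\end{lemma}

\begin{proof}
Identify $E$ with its set of points of density one. For $t>0$ put $F_t:=E\cap\{f>t\}$ and $J(t):=\Hn(E\cap\{f=t\})$. Almost every $t$ is a regular value of $f$ with $J(t)<\infty$ and $\Hn(\partial^*E\cap\{f=t\})=0$. For such $t$, by \cite[Theorem 16.3]{Mag} and up to $\Hn$-null sets, $\partial^*F_t$ consists of $\partial^*E\cap\{f>t\}$, where the normal is $\nu_E$, and of $E\cap\{f=t\}$. The analogous description holds for $E\setminus F_t$. Hence
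\begin{equation}\label{eq:split}
P_K(F_t)+P_K(E\setminus F_t)\le P_K(E)+2nJ(t).
\end{equation}
Let $s:=|F_t|/|K|\le\frac12$. By convexity of $s\mapsto1-(1-s)^p$,
\[
1-(1-s)^p\le2s(1-2^{-p})\le(2s)^p(1-2^{-p})=(2^p-1)s^p.
\]
Applying the Wulff inequality \eqref{eq:wulff} to $E\setminus F_t$ and then to $F_t$, we get
\[
P_K(E\setminus F_t)\ge n|K|-(2^p-1)\,n|K|s^p\ge n|K|-(2^p-1)P_K(F_t).
\]
So \eqref{eq:split} and \eqref{eq:hyp} yield $(2-2^p)P_K(F_t)\le n\delta|K|+2nJ(t)$. Moreover $|F_t|\le s^p|K|\le P_K(F_t)$ and $P(F_t)\le P_K(F_t)$. Therefore
\[
\mathfrak m(\{f>t\})\le C\big(\delta+J(t)\big)\qquad\text{for a.e. }t>0.
\]
Multiply by $2t$, integrate over $(0,1)$ and use the coarea formula. Then do the same for $-f$. With $u:=1\wedge|f|$, the result is
\[
\int u^2\,d\mathfrak m\le C_1\delta+C_1\int_Eu|\nabla f|,\qquad C_1=C_1(n).
\]
We have $C_1u|\nabla f|\le\frac12u^2+C\,\Theta(|\nabla f|)$: use Young's inequality where $|\nabla f|\le1$, and $u\le1$ elsewhere. The term $\frac12\int_Eu^2$ is absorbed in the left-hand side.
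\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:core}
There is $\delta_0=\delta_0(n)\in(0,1]$ with the following property. If \eqref{eq:hyp} holds with $\delta\le\delta_0$, then there are $a\in\R^n$ and a smooth map $T:\R^n\to K$ such that, with $\rho(x):=1\wedge\|x-a-T(x)\|_K$,
\begin{gather}
\int_{\partial^*E}\big(h_K(\nu)-T\cdot\nu\big)\le n\delta|K|,\label{eq:A}\\
\int_E\rho^2+\int_{\partial^*E}\rho^2w_K(\nu)\le C\delta|K|,\label{eq:B}\\
|E\Delta(K+a)|\le C\sqrt\delta\,|K|.\label{eq:C}
\end{gather}
Moreover, if $\pi$ is an orthogonal projection with $\diam\pi(E)\le d$, then
\begin{equation}\label{eq:bar}
\Big|\frac1{|K|}\Big(\int_E\pi x\,dx-\int_K\pi x\,dx\Big)-\pi a\Big|\le C\big(\sqrt\delta\,\diam\pi(K)+d\,\delta^{1/p}\big).
\end{equation}
\end{proposition}

\begin{proof}
We first prove \eqref{eq:A}--\eqref{eq:C} together with
\begin{equation}\label{eq:tail}
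|E\setminus U|\le C\delta^{1/p}|K|,\qquad U:=a+K+n(K-K).
\end{equation}
By \eqref{eq:affine}, the hypothesis and these four statements are invariant under the change
\[
K\to AK+z,\qquad E\to AE,\qquad a\to Aa-z,\qquad T\to AT(A^{-1}\cdot)+z,
\]
where $A$ is linear and invertible. By John's theorem we may therefore assume that $K$ is normalized.

Take $T$ from Lemma \ref{lem:T}, so that \eqref{eq:A} holds. Let $a_i$ be a median of $x_i-T_i(x)$ on $E$. Apply Lemma \ref{lem:trace} to $f=x_i-T_i-a_i$, for which $|\nabla f|\le|DT-I|$, and sum over $i$. This gives
\begin{equation}\label{eq:key}
\int1\wedge|x-a-T|^2\,d\mathfrak m\le C\delta.
\end{equation}
Since $\|v\|_K\le|v|$ and $w_K\le2n$, \eqref{eq:B} follows.

Translate $E$ so that $a=0$. The gauge $g_K$ of $K$ is $1$-Lipschitz and $g_K(T)\le1$, so $(g_K(x)-1)_+\le|x-T(x)|$. By \eqref{eq:key}, $|E\cap\{g_K\ge2\}|\le C\delta$. Next use the field \eqref{eq:radial} with gauge $g_K$ and $\psi(t)=1\wedge(t-1)_+$. Its divergence is nonnegative, and it is at least $1$ on $\{1<g_K<2\}$. Hence
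\[
|E\cap\{1<g_K<2\}|\le n\int_{\partial^*E}1\wedge|x-T|\le n\,P(E)^{1/2}(C\delta)^{1/2}\le C\sqrt\delta,
\]
because $P(E)\le P_K(E)\le2n|K|$. As $|E\Delta K|=2|E\setminus K|$, this proves \eqref{eq:C}.

Outside $B_{n+1}$ we have $|x-T|\ge1$, so $\mathfrak m(\R^n\setminus B_{n+1})\le C\delta$. By the coarea formula there is $t\in(n+1,n+2)$ with
\[
P(E\setminus B_t)=P(E,\R^n\setminus\overline B_t)+\Hn(E\cap\partial B_t)\le C\delta.
\]
The isoperimetric inequality gives $|E\setminus B_{n+2}|\le C\delta^{1/p}$. Since $B_{n+2}\subset U$, \eqref{eq:tail} follows.

Return to the original coordinates. Choose $\delta_0$ so that \eqref{eq:C} forces $E\cap(K+a)\neq\emptyset$, and fix $z$ in this intersection. The vector in \eqref{eq:bar} equals
\[
\frac1{|K|}\int(\chi_E-\chi_{K+a})\,\pi(x-z)\,dx.
\]
We have $|\pi(x-z)|\le(n+1)\diam\pi(K)$ on $U$, and $|\pi(x-z)|\le d$ on $E$. So \eqref{eq:bar} follows from \eqref{eq:C} and \eqref{eq:tail}.
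\end{proof}

By \eqref{eq:C} and Lemma \ref{lem:transl}, for every $y\in\R^n$,
\begin{equation}\label{eq:ya}
\alpha(E,y)\le C\big(\sqrt\delta+1\wedge\|y-a\|_K\big),\qquad 1\wedge\|y-a\|_K\le C\big(\sqrt\delta+\alpha(E,y)\big).
\end{equation}
The power of the diameter will come from \eqref{eq:bar} and from the inequality
\begin{equation}\label{eq:power}
\big(1\wedge s\delta^{1/p}\big)^2\le s^p\delta\qquad(s\ge0),
\end{equation}
which holds because $p\le2$.

\subsection{Relative energies}\label{sec:rel}

Let $\C$, $W$ and $K=W\cap\C$ be as in the introduction, assuming only $0\in\inte W$. Let $E\subset\C$ have finite perimeter and finite measure. Almost everywhere on $\Sigma_E:=\partial^*E\cap\partial\C$ we have $\nu_E=\nu_\C$, hence $x\cdot\nu_E=0$ and $h_K(\nu_E)=0$. Since $h_K\le h_W$,
\begin{equation}\label{eq:iso}
P_W(E,\C)\ge P_K(E)\ge n|K|^{1/n}|E|^p.
\end{equation}
Equality holds for $E=K$, because $h_W(\nu_K)=x\cdot\nu_K$ on $\Gamma_K$.

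So if $|E|=|K|$ and $D(E)<\delta\le\delta_0$, Proposition \ref{prop:core} applies. Adding $P_W(E,\C)-P_K(E)\le n\delta|K|$ to \eqref{eq:A}, we obtain
\begin{equation}\label{eq:rel}
\int_{\Gamma_E}\big(h_W(\nu)-T\cdot\nu\big)+\int_{\Sigma_E}(-T\cdot\nu)\le2n\delta|K|.
\end{equation}
Both integrands are nonnegative.

\section{Strong and barycentric inequalities for capillarity problems}\label{sec:cap}

Take $\C=H$ and $W=\overline B_1(-\lambda e_n)$, so that $K=\overline{B^\lambda}$ and $h_W(\nu)=1-\lambda\nu_n$. Since $\int_{\Gamma_E}\nu_n=\Hn(\Sigma_E)$, we have $P_W(E,H)=P_\lambda(E)$. In particular $P_\lambda(E)-P_\lambda(B^\lambda)=n|K|D(E)$.

Let $\ell:=1-\lambda$ be the height of $K$ and let $r:=\frac12\diam_HK$. Thus $r=\sqrt{1-\lambda^2}$ if $\lambda\ge0$ and $r=1$ otherwise, so $\ell/2\le r^2\le1$. The set $K$ contains the ball with diameter $[0,\ell e_n]$. Hence $w_K\ge\ell$ on the unit sphere, with equality at $\pm e_n$. Moreover
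\begin{equation}\label{eq:norms}
|v|\le2\|v\|_K,\qquad|v_n|\le\ell\|v\|_K,\qquad\|e_n\|_K=\frac1\ell,\qquad\|v\|_K\le\frac{|v|}{2r}\ \text{ if }v_n=0.
\end{equation}
By \eqref{eq:width} and \eqref{eq:iso}, if $|E|=|K|$ then
\begin{equation}\label{eq:per}
P(E)\le\frac{2n^2}\ell|K|\big(1+D(E)\big).
\end{equation}
Finally, let $V(t):=|B_1\cap\{x_n>t\}|$, which is comparable to $(1-t)^{(n+1)/2}$ on $[-1,1)$. Put $\tau:=V(|\lambda|)/V(\lambda)\in(0,1]$. Then
\begin{equation}\label{eq:tau}
c(1+\lambda)^{\frac{n+1}2}\le\tau\le C(1+\lambda)^{\frac{n+1}2}.
\end{equation}

\subsection{Proof of the inequalities}

In the next two lemmas $|E|=|K|$, $D(E)<\delta\le\delta_0$, and $a$, $T$, $\rho$ are given by Proposition \ref{prop:core}.

\begin{lemma}\label{lem:osc}
For every $y\in\partial H$ we have $\mu_\lambda^2(E,y)\le C\ell^{-1}|K|\big(\delta+1\wedge|y-a|^2\big)$.
\end{lemma}

\begin{proof}
Put $S:=T+\lambda e_n$ and $z:=x-y+\lambda e_n$. Since $|S|\le1$,
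\[
|\nu-S|^2\le2(1-S\cdot\nu)=2\big(h_W(\nu)-T\cdot\nu\big).
\]
The point $z/|z|$ is the unit vector closest to $z$, so
\[
\big|\nu-z/|z|\big|\le2|\nu-z|\le2\big(|\nu-S|+|x-a-T|+|y-a|\big).
\]
The left-hand side is also at most $2$. Using \eqref{eq:norms} and $w_K\ge\ell$, we get
\[
\big|\nu-z/|z|\big|^2\le C\big(h_W(\nu)-T\cdot\nu+\ell^{-1}\rho^2w_K(\nu)+1\wedge|y-a|^2\big).
\]
Integrate over $\Gamma_E$ and use \eqref{eq:rel}, \eqref{eq:B}, \eqref{eq:per} and $\ell\le2$.
\end{proof}

\begin{lemma}\label{lem:height}
We have $1\wedge(a_n/\ell)^2\le C\delta/\tau$.
\end{lemma}

\begin{proof}
We may assume $\delta\le\tau/(4n)$. Let $s:=1-|\lambda|\le\ell$ and $\lambda':=\lambda-s\in[-1,1)$. The slab $B_1\cap\{\lambda'<x_n<\lambda\}$ has volume at least $V(|\lambda|)$. Indeed, for $\lambda\le0$ it is a cap of that volume, and for $\lambda\ge0$ it contains the reflection of $B_1\cap\{x_n>\lambda\}$ across $\{x_n=\lambda\}$. Thus $V(\lambda')\ge(1+\tau)|K|$.

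Apply \eqref{eq:iso} with parameter $\lambda'$, or the Euclidean isoperimetric inequality if $\lambda'=-1$. It gives
\[
P_\lambda(E)+s\Hn(\Sigma_E)=P_{\lambda'}(E)\ge n|K|(1+\tau)^{1/n}.
\]
Since $n((1+\tau)^{1/n}-1)\ge\log(1+\tau)\ge\tau/2$, we deduce
\begin{equation}\label{eq:wet}
\ell\,\Hn(\Sigma_E)\ge|K|(\tau/2-n\delta)\ge\tau|K|/4.
\end{equation}
On $\Sigma_E$ we have $x_n=0$, $\nu=-e_n$ and $-T\cdot\nu=T_n\in[0,\ell]$. By \eqref{eq:norms}, $|a_n|\le\ell\|x-a-T\|_K+T_n$ there. Therefore
\[
\ell\,\big(1\wedge(a_n/\ell)^2\big)\le2\rho^2w_K(\nu)+2T_n\qquad\text{on }\Sigma_E.
\]
Integrate over $\Sigma_E$ and use \eqref{eq:B}, \eqref{eq:rel} and \eqref{eq:wet}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:cap1} and \eqref{eq:cap2}]
If $D(E)\ge\delta_0$, then by \eqref{eq:per}
\[
\mathcal A_\lambda(E,y)\le4|K|+4P(E)\le C\ell^{-1}|K|D(E)
\]
for every $y$, and we are done. Otherwise fix $\delta\in(D(E),\delta_0]$ and let $a':=a-a_ne_n$. Lemma \ref{lem:height} and \eqref{eq:norms} give
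\[
1\wedge|a'-a|^2+1\wedge\|a'-a\|_K^2\le C\delta/\tau.
\]
By \eqref{eq:ya} and Lemma \ref{lem:osc}, $\mathcal A_\lambda(E,a')\le C|K|\delta/(\ell\tau)$. Letting $\delta\downarrow D(E)$ and recalling \eqref{eq:tau}, we obtain \eqref{eq:cap1}.

Let $b:=\bary_HE$. Since $\bary_HK=0$, \eqref{eq:bar} gives $|b-a'|\le C(r\sqrt\delta+d\delta^{1/p})$. By \eqref{eq:power} and \eqref{eq:norms},
\[
1\wedge|b-a|^2\le C(\tau^{-1}+d^p)\delta,\qquad1\wedge\|b-a\|_K^2\le C\big(\tau^{-1}+(d/r)^p\big)\delta.
\]
Since $r^{-p}\le r^{-2}\le2/\ell$, Lemma \ref{lem:osc} and \eqref{eq:ya} give $\mathcal A_\lambda(E,b)\le C\ell^{-1}(\tau^{-1}+d^p)|K|\delta$. Let $\delta\downarrow D(E)$.
\end{proof}

\subsection{Sharpness of Theorem \ref{thm:cap}}

We begin with a lower bound for a drop that is far from the center. Let $F=y_0+sK$ with $y_0\in\partial H$ and $\frac12\le s\le1$, and let $y\in\partial H$ satisfy $|y-y_0|\ge5$. On $\Gamma_F$ the vector $z=x-y+\lambda e_n$ has $|z|\ge4$ and $z_n\le1$. Thus $|\nu-z/|z||\ge\frac14$ wherever $\nu_n\ge\frac12$. This part of $\Gamma_F$ projects onto a horizontal disc of radius at least $sr/2$. Also $|K|\le C\ell r^{n-1}$. Hence
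\begin{equation}\label{eq:far}
\mu_\lambda^2(F,y)\ge c|K|/\ell.
\end{equation}

\emph{Two drops.} This example is modeled on the one in \cite{GP}. For $d\ge12$ put $t:=d-2$ and $\eps:=5/t\le\frac12$, and let
\[
E:=(1-\eps)^{1/n}K\cup(te_1+\eps^{1/n}K).
\]
Then $|E|=|K|$, $\diam_HE\le d$, $\bary_HE=5e_1$ and $0<D(E)\le\eps^p$. Applying \eqref{eq:far} to the first drop, we get
\[
\mu^2_\lambda(E,\bary_HE)\ge c\,\ell^{-1}d^p\,|K|D(E).
\]
For $d=12$ the two drops are equal, and every $y\in\partial H$ is at distance at least $5$ from $0$ or from $10e_1$. So $\inf_y\mu_\lambda^2(E,y)\ge c\,\ell^{-1}|K|D(E)$. This is the required bound for \eqref{eq:cap1} when $\lambda\ge0$.

\emph{A detached ball.} For $\lambda\le0$ let $E$ be the ball of volume $|K|$ centered at $4e_n$. Since $|B_1|=(1+\tau)|K|$, we have $D(E)=(1+\tau)^{1/n}-1\le\tau$. For every $y\in\partial H$ we have $z_n>0$ on $\partial E$, so $|\nu-z/|z||\ge\frac12$ wherever $\nu_n\le-\frac12$. Therefore
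\[
\inf_y\mu^2_\lambda(E,y)\ge c\ge c\,\ell^{-1}\tau^{-1}|K|D(E).
\]

The two sets used for \eqref{eq:cap1} have $\diam_HE\le12$, so they are also admissible in \eqref{eq:cap2}. In view of \eqref{eq:tau}, this completes the proof of Theorem \ref{thm:cap}.\qed

\section{Strong and barycentric inequalities in convex cones}\label{sec:cone}

In this section $B_1\subset W\subset\overline B_R$, and constants may depend on $n$ and $R$ but not on $\C$. The gauge $g$ is $1$-Lipschitz, $|x|\le Rg(x)$, and $1\le h_W\le R$ on the unit sphere. Since $B_1\cap L\subset K\subset\overline B_R$,
\begin{equation}\label{eq:norms2}
|v|\le2R\|v\|_K\ \text{ for }v\in\R^n,\qquad\|v\|_K\le|v|\ \text{ for }v\in L.
\end{equation}
Throughout, $E\subset\C$ has finite perimeter and $|E|=|K|$.

\subsection{Comparison of the two asymmetries}

\begin{lemma}\label{lem:loc}
There is $\eta_0=\eta_0(n,R)\in(0,\delta_0]$ with the following property. If $\delta>D(E)$, $y\in\R^n$ and $\eta:=\delta+\alpha(E,y)^2\le\eta_0$, then
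\[
\int_{\Gamma_E}1\wedge|g(x-y)-1|^2+|E\setminus(y+2W)|+\big|\big(\C\cap(y+\tfrac12W)\big)\setminus E\big|\le C\eta|K|.
\]
\end{lemma}

\begin{proof}
Take $a$, $T$, $\rho$ from Proposition \ref{prop:core}. Since $0\in K$, we have $T\cdot\nu\le h_K(\nu)\le w_K(\nu)$. Hence
\[
1\le h_W(\nu)\le\big(h_W(\nu)-T\cdot\nu\big)+w_K(\nu).
\]
Multiplying by $\rho^2\le1$ and using \eqref{eq:rel} and \eqref{eq:B}, we get $\int_{\Gamma_E}\rho^2\le C\delta|K|$. By \eqref{eq:norms2} and \eqref{eq:ya}, $1\wedge|x-y-T|^2\le C(\rho^2+\eta)$. Since $\Hn(\Gamma_E)\le2n|K|$, it follows that
\begin{equation}\label{eq:y}
\int_E1\wedge|x-y-T|^2+\int_{\Gamma_E}1\wedge|x-y-T|^2\le C\eta|K|.
\end{equation}
Outside $y+2W$ we have $|x-y-T|\ge1$, which bounds the second term in the statement.

For the first term, $T\cdot\nu\le g(T)h_W(\nu)$ gives
\[
(1-g(T))^2\le1-g(T)\le h_W(\nu)-T\cdot\nu.
\]
Also $|g(x-y)-1|\le|x-y-T|+1-g(T)$. So the bound follows from \eqref{eq:y} and \eqref{eq:rel}.

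For the third term, let $A$ be the interior of the convex set $\C\cap(y+\frac12W)$. Its diameter is at most $R$. On $A$ we have $g(x-y)\le\frac12$, so the bound on the first term gives $P(E,A)\le C\eta|K|$. By \eqref{eq:relisop},
\[
|A\cap E|\wedge|A\setminus E|\le C\eta|K|.
\]
On the other hand, $E\subset\C$ implies
\[
|A\cap E|\ge|E\cap(y+\tfrac12K)|\ge\big(2^{-n}-\alpha(E,y)\big)|K|.
\]
If $\eta_0$ is small, the minimum is therefore attained by $|A\setminus E|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}(i)]
Translations along $L$ preserve $\C$, so we may take $y=0$. Write $\alpha:=\alpha(E,0)$. The fields \eqref{eq:radial} have no flux through $\Sigma_E$ or $\Sigma_K$.

\emph{Upper bound.} We always have $\mu^2(E,0)\le n(1+R)(1+D(E))$. So we may assume $D(E)+\alpha^2<\eta_0$, and choose $\delta>D(E)$ with $\eta:=\delta+\alpha^2\le\eta_0$. Let
\[
\psi(t):=\frac{n-1}nt+\frac1nt^{1-n}\qquad\text{for }\tfrac12\le t\le2,
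\]
extended continuously as a multiple of $t$ on $[0,\frac12]$ and as a constant on $[2,\infty)$. Since $\psi(1)=1$ and $\psi'(1)=0$, we have $|\psi(t)-1|\le C(1\wedge|t-1|^2)$.

The field $X=\psi(g)x/g$ has $|\dive X|\le C$, and $\dive X=n-1$ on $\{\frac12<g<2\}$. Moreover $\int_K\dive X=\int_{\Gamma_K}x\cdot\nu_K=n|K|$. As $|E|=|K|$, Lemma \ref{lem:loc} gives
\begin{align*}
\int_{\Gamma_E}X\cdot\nu&=n|K|+\int(\chi_E-\chi_K)\big(\dive X-(n-1)\big)\\
&\ge n|K|-C\big(|\tfrac12K\setminus E|+|E\setminus2W|\big)\ge n|K|-C\eta|K|.
\end{align*}
Using Lemma \ref{lem:loc} once more,
\[
|K|\mu^2(E,0)=P_W(E,\C)-\int_{\Gamma_E}X\cdot\nu+\int_{\Gamma_E}(\psi(g)-1)\frac{x\cdot\nu}g\le C\eta|K|.
\]
Let $\delta\downarrow D(E)$.

\emph{Lower bound.} We argue as in \cite{FJ,Neu}. Use \eqref{eq:radial} with $\psi(t)=1\wedge(t/\eps)$ and let $\eps\to0$. This gives $\int_{\Gamma_E}x\cdot\nu/g=(n-1)\int_E1/g$, and in the same way $n|K|=(n-1)\int_K1/g$. Hence
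\[
|K|\mu^2(E,0)=n|K|D(E)+(n-1)\int_{E\Delta K}\Big|1-\frac1g\Big|\ge n|K|D(E)+(n-1)\int_{K\setminus E}(1-g).
\]
Now $|K\setminus E|=\alpha|K|/2$ and $|K\cap\{g>1-t\}|\le nt|K|$. Taking $t=\alpha/(4n)$, we see that the last integral is at least $\alpha^2|K|/(16n)$. Since $(n-1)/(16n)\ge1/32$, the claim follows.
\end{proof}

\subsection{Locating the center}

\begin{lemma}\label{lem:gamma}
The number $\gamma$ in \eqref{eq:gamma} is positive.
\end{lemma}

\begin{proof}
Assume $L\neq\R^n$ and put $N_r(a):=|(\C\Delta(\C-a))\cap B_r|$. The quotient in \eqref{eq:gamma} is unchanged if an element of $L$ is added to $a$, and all norms on $\R^n$ are equivalent. So it suffices to bound $N_{1/2}(a)/(1\wedge|a|)$ from below for $a\in L^\perp\setminus\{0\}$. We claim that
\[
m:=\inf\{N_{1/4}(a):a\in L^\perp,\ |a|\ge\tfrac18\}>0.
\]
Suppose instead that $N_{1/4}(a_j)\to0$ for some admissible $a_j$. Along a subsequence, $a_j/|a_j|$ converges to a unit vector $e\in L^\perp$, and the convex sets $Q_j:=(\C-a_j)\cap\overline B_{1/4}$ converge in the Hausdorff distance. They then also converge in $L^1$, so the limit is $\C\cap\overline B_{1/4}$. Choose $z_j\in Q_j$ with $z_j\to0$. Then $z_j+a_j\in\C$, and $v_j:=(z_j+a_j)/|z_j+a_j|\to e$. Since $\C$ is a cone, $z_j\pm v_j/10\in Q_j$ for large $j$. Thus $\pm e\in\C$, that is, $e\in L$. This contradiction proves the claim.

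If $a\in L^\perp$ and $0<|a|<\frac18$, choose an integer $k$ with $\frac18\le k|a|\le\frac14$. The triangle inequality gives $m\le N_{1/4}(ka)\le kN_{1/2}(a)$, so $N_{1/2}(a)\ge4m|a|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}(ii) and (iii)]
By (i) it suffices to bound $\alpha$. Since $\alpha\le2$, we may assume $D(E)<\delta\le\delta_1$ for a small $\delta_1=\delta_1(n,R)$. Take $a$ from Proposition \ref{prop:core}. By \eqref{eq:C}, Lemma \ref{lem:loc} applies with $y=a$ and $\eta\le C\delta$.

The set $(\C\Delta(\C+a))\cap(a+\frac12W)$ is contained in
\[
\big(E\Delta(K+a)\big)\cup\Big(\big(\C\cap(a+\tfrac12W)\big)\setminus E\Big),
\]
so its measure is at most $C\sqrt\delta|K|$. Let $y\in L$ minimize $\|y-a\|_K$. Translating by $-a$ and using \eqref{eq:gamma}, we obtain
\begin{equation}\label{eq:pin}
1\wedge\|y-a\|_K\le C\sqrt\delta/\gamma.
\end{equation}
By \eqref{eq:ya}, $\alpha(E,y)^2\le C\gamma^{-2}\delta$. Letting $\delta\downarrow D(E)$ proves (ii).

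For (iii), \eqref{eq:norms2} and \eqref{eq:bar} give
\[
\|b-a\|_K\le|b-\pi a|+|\pi(a-y)|+\|y-a\|_K\le C\big(\sqrt\delta+d\delta^{1/p}+\|y-a\|_K\big).
\]
By \eqref{eq:power}, \eqref{eq:pin} and \eqref{eq:ya}, $\alpha(E,b)^2\le C(\gamma^{-2}+d^p)\delta$. Let $\delta\downarrow D(E)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wulff}]
By \eqref{eq:affine}, the quantities $D$, $\alpha$ and $\mu$ are unchanged if the same invertible linear map is applied to $W$, $E$ and $y$. By John's theorem for symmetric bodies we may assume $B_1\subset W\cap(-W)\subset\overline B_{\sqrt n}$. Since $W\subset\sigma(W\cap(-W))$, Theorem \ref{thm:cone}(ii) applies with $R=\sigma\sqrt n$ and $\gamma=1$.
\end{proof}

\subsection{Sharpness of the power of the diameter}

Let $e\in L$ be a unit vector and let $d\ge12R$. Put $t:=d-2R$ and $\eps:=5R/t\le\frac12$, and let
\[
E:=(1-\eps)^{1/n}K\cup(te+\eps^{1/n}K)\subset\C.
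\]
Then $|E|=|K|$, $\diam\pi(E)\le d$ and $0<D(E)\le\eps^p$. Moreover
\[
b=5Re+\frac{\theta-1}{|K|}\int_K\pi x\,dx,\qquad\theta:=(1-\eps)^{1+1/n}+\eps^{1+1/n}\in(0,1],
\]
so $|b-5Re|\le R$. Hence $K+b$ does not meet $E$, and $\alpha(E,b)^2=4\ge c\,d^pD(E)$. This completes the proof of Theorem \ref{thm:cone}.\qed

\appendix
\section{Classical tools}\label{app}

\subsection{Sets of finite perimeter}

We refer to \cite{Mag}. Let $E$ have finite perimeter and finite measure. The divergence theorem holds on $E$ for bounded Lipschitz fields, by cut-off and mollification. In particular $\int_{\partial^*E}\nu=0$, so $P_K$ does not change when $K$ is translated. For every convex body $K$, the Wulff inequality states that
\begin{equation}\label{eq:wulff}
P_K(E)\ge n|K|^{1/n}|E|^p.
\end{equation}
If $A$ is linear and invertible and $F(x,\nu)$ is positively $1$-homogeneous in $\nu$, then
\begin{equation}\label{eq:affine}
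\int_{\partial^*(AE)}F(x,\nu_{AE})=|\det A|\int_{\partial^*E}F(Ax,A^{-\top}\nu_E).
\end{equation}
Let $g$ be the gauge of a convex body containing $0$ in its interior. Let $\psi$ be continuous and piecewise $C^1$, a multiple of $t$ near $0$, and constant near $\infty$. Then Euler's identity $x\cdot\nabla g=g$ shows that the bounded Lipschitz field
\begin{equation}\label{eq:radial}
X=\psi(g)\frac xg\qquad\text{satisfies}\qquad\dive X=\psi'(g)+(n-1)\frac{\psi(g)}g\quad\text{a.e.}
\end{equation}
On a bounded open convex set $A$, every $u\in W^{1,1}(A)$ with zero mean satisfies $\|u\|_{L^1}\le\frac12\diam(A)\|\nabla u\|_{L^1}$ \cite{AD}. By approximation this applies to $\chi_E$ minus its mean, and gives
\begin{equation}\label{eq:relisop}
|A\cap E|\wedge|A\setminus E|\le\tfrac12\diam(A)\,P(E,A).
\end{equation}

\subsection{Convex bodies}

By John's theorem \cite{Sch}, every convex body has a normalized affine image, and every origin-symmetric one has a linear image between $B_1$ and $\overline B_{\sqrt n}$. For normalized $K$ we have $w_K\le2nh_K$. By affine invariance, for every $K$,
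\begin{equation}\label{eq:width}
\int_{\partial^*E}w_K(\nu)\le2nP_K(E).
\end{equation}

\begin{lemma}\label{lem:transl}
For every convex body $K$ and every $v\in\R^n$,
\[
c(n)\big(1\wedge\|v\|_K\big)\le\frac{|K\Delta(K+v)|}{|K|}\le C(n)\big(1\wedge\|v\|_K\big).
\]
\end{lemma}

\begin{proof}
We may assume that $K$ is normalized, so that $\|v\|_K$ is comparable to $|v|$. A chord of $K$ parallel to $v$ and of length $l$ contributes $2(l\wedge|v|)$ to the symmetric difference. All chords have $l\le2n$ and lie over $v^\perp\cap\overline B_n$. Those over $v^\perp\cap B_{1/2}$ have $l\ge1$. Conclude by Fubini's theorem.
\end{proof}

\subsection{The Brenier map}

\begin{theorem}[{\cite{Bre,McC95}, \cite[Theorem 4.4]{McC97}}]\label{thm:brenier}
Let $K$ be a convex body and let $E$ be measurable with $|E|=|K|$. There is a convex function $\varphi:\R^n\to\R$, with $\nabla\varphi\in K$ a.e.\ in $\R^n$, whose gradient pushes Lebesgue measure on $E$ forward to Lebesgue measure on $K$. The density $\nabla^2\varphi$ of the absolutely continuous part of $D^2\varphi$ satisfies $\det\nabla^2\varphi=1$ a.e.\ in $E$.
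\end{theorem}

The condition $\nabla\varphi\in K$ on all of $\R^n$ is obtained by replacing a Brenier potential $\varphi_0$ with $\sup_{y\in K}(x\cdot y-\varphi_0^*(y))$, which has the same gradient a.e.\ in $E$.

\end{document}
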